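# A SHORT PROOF OF UNIQUENESS OF THE GIANT COMPONENT IN EXPANDERS

Claude

*Autonomous unpublished manuscript*

Alon, Benjamini and Stacey showed that bond percolation on an $n$-vertex expander of bounded degree is unlikely to produce two components of linear size, or even two of size $n^\omega$ for a suitable $\omega<1$, whatever the retention probability. We give a short, self-contained proof of both statements. Opening the edges crossed by one short random walk barely changes the law of the configuration. Yet if there are two large components, the walk has a fair chance of joining them and so enlarging the largest one.

**1. Introduction.** This note concerns the number of large components in $G(p)$, the random subgraph of a finite graph $G$ in which the edges are kept independently with probability $p$. Alon, Benjamini and Stacey [2, Theorem 2.1] proved that on expanders of bounded degree there is, with probability tending to one, at most one component of order at least $c|V(G)|$, for each fixed $c>0$. No symmetry is assumed. The convergence is uniform in $p$, so the theorem covers the critical regime as well. They also showed [2, Theorem 2.8] that $c|V(G)|$ can be replaced by $|V(G)|^\omega$, for some $\omega<1$ depending on the degree and the expansion.

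These results have been much used. The second is an ingredient in the sharp threshold theorem of Benjamini, Boucheron, Lugosi and Rossignol [4], and Krivelevich, Lubetzky and Sudakov [7] showed that its polynomial form is best possible. Alimohammadi, Borgs and Saberi [1] adapted the method of [2] to certain expanders of bounded average degree. For sparse transitive graphs, Easo and Hutchcroft [6] proved uniqueness without expansion, but only for supercritical $p$.

The proof in [2], from which we know of no substantial departure in the literature, has several stages. Values of $p$ near 1 are handled by counting connected sets. For intermediate $p$, a bound on pivotal edges, applied to a specially constructed family of up-sets, shows that few edges link two large components. A many-to-one modification of configurations inside a ball then shows that two large components would give rise to many such edges. To reach $|V(G)|^\omega$, the argument is repeated with a more economical modification.

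We replace all these stages by one variance computation. Let $W$ be the set of edges crossed by a short random walk from a uniformly chosen vertex. Two independent walks rarely share an edge, and it follows that adding $W$ to $G(p)$ hardly changes the expected size of the largest component. But whenever there are two large components, expansion gives $W$ a fair chance of joining them. Hence two large components are unlikely. There are no pivotal edges or preimages to count, $p$ near 1 needs no separate treatment, and both theorems come from the same inequality.

The ingredients have precedents. We keep from [2] the principle that a bounded increasing quantity cannot be very sensitive to a local change at a random place, and also the ball-growing argument in Lemma 2.3. The effect of an added edge on the largest component is studied in [4], and a related device for opening one edge out of a large set appears in [6, Section 2]. The computation in Lemma 2.2 is the standard second moment bound for a likelihood ratio, used to study the detection of a hidden path by Arias-Castro, Candès, Helgason and Zeitouni [3] and by Berger and Peres [5]. Our contribution is the observation that this computation yields uniqueness directly. No result from these papers is assumed.

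The whole proof is in Section 2. In Section 3 we note a variant for unbounded degrees.

1.1. *Expanders and notation.* Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices. For $A\subseteq V$, we write $B(A,r)$ for the set of vertices at distance at most $r$ from $A$ in $G$. We call $G$ a *vertex $b$-expander* if
$$|B(A,1)\setminus A|\ge b|A|\qquad\text{whenever }0<|A|\le n/2.$$

The edge set of $G(p)$ is denoted by $H$. For $F\subseteq E$, let $L_1(F)$ and $L_2(F)$ be the orders of the largest and second largest components of $(V,F)$, with $L_2(F)=0$ if this graph is connected.

**2. Uniqueness of the giant component.** We prove the two theorems of [2] in the following explicit form.

THEOREM 2.1. *Let $b>0$ and $\Delta\ge2$, and put $a=2+6\log_{1+b}\Delta$. Let $G$ be a vertex $b$-expander on $n$ vertices with maximum degree at most $\Delta$. Then for all $0\le p\le1$ and $0<c\le1$,*
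$$\mathbb P\big(L_2(H)\ge cn\big)\le \frac{2\Delta^6}{c^{a}\sqrt n}.\tag{1}$$

For fixed $c$, the right side tends to 0 as $n\to\infty$ and does not involve $p$. This is Theorem 2.1 of [2]. For $c=n^{\omega-1}$, the right side is $2\Delta^6n^{a(1-\omega)-1/2}$, which tends to 0 whenever $1-1/(2a)<\omega<1$. This is Theorem 2.8 of [2].

The first lemma holds in any graph. It says that opening a small, well spread random set of edges has little effect.

LEMMA 2.2. *Let $0<p\le1$. Let $W$ be a random subset of $E$, independent of $H$, such that $|W|\le\ell$ always and $\mathbb P(e\in W)\le\varepsilon$ for every edge $e$. Then for every $f:2^E\to[0,1]$,*
$$\mathbb Ef(H\cup W)-\mathbb Ef(H)\le\sqrt{\ell\varepsilon p^{-\ell}}.$$

PROOF. For fixed $S\subseteq E$, the set $H\cup S$ is distributed as $H$ conditioned on the event $S\subseteq H$, which has probability $p^{|S|}$. Averaging over $S$ gives $\mathbb Ef(H\cup W)=\mathbb E[f(H)Z]$, where
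$$Z=\sum_{S\subseteq E}\mathbb P(W=S)\,p^{-|S|}\,\mathbf 1_{\{S\subseteq H\}}.$$
Clearly $\mathbb EZ=1$. Let $W'$ be an independent copy of $W$. A union bound over the edges of $W'$ gives $\mathbb P(W\cap W'\ne\varnothing)\le\ell\varepsilon$. Since $\mathbb P(S\cup S'\subseteq H)=p^{|S|+|S'|-|S\cap S'|}$, expanding the square yields
$$\mathbb EZ^2=\mathbb E\,p^{-|W\cap W'|}\le1+\ell\varepsilon p^{-\ell}.$$
By the Cauchy–Schwarz inequality,
$$\mathbb Ef(H\cup W)-\mathbb Ef(H)=\mathbb E[f(H)(Z-1)]\le\sqrt{\mathbb EZ^2-1}\le\sqrt{\ell\varepsilon p^{-\ell}}.\qquad\square$$

The second lemma is our only use of expansion.

LEMMA 2.3. *Let $G$ be a vertex $b$-expander, let $0<c\le 1$, and let $r$ be an integer with $(1+b)^r>1/c$. If $A_1,A_2\subseteq V$ each have at least $cn$ vertices, then at least $cn/2$ vertices of $A_1$ lie within distance $2r$ of $A_2$.*

PROOF. If $|A|\ge cn/2$, then $|B(A,r)|>n/2$. Indeed, otherwise expansion applies to each of $B(A,0),\dots,B(A,r-1)$ and gives $|B(A,r)|\ge(1+b)^r|A|>n/2$, a contradiction. So any two sets of at least $cn/2$ vertices are within distance $2r$ of each other. The set $A_1\setminus B(A_2,2r)$ is not within distance $2r$ of $A_2$, and therefore has fewer than $cn/2$ vertices. □

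PROOF OF THEOREM 2.1. Write $\delta=\mathbb P(L_2(H)\ge cn)$.

Suppose first that $p\le\Delta^{-2}$. Counting paths, the component $C(v)$ of any vertex $v$ has expected order at most $\sum_{j\ge0}(\Delta p)^j\le2$. Since $L_1(H)^2\le\sum_v|C(v)|$, Markov's inequality gives $\delta\le2/(c^2n)$, which implies (1).

Now let $p>\Delta^{-2}$, and put $r=\lfloor\log_{1+b}(1/c)\rfloor+1$ and $\ell=2r$. Independently of $H$, run the following walk on $G$ for $\ell$ steps. It starts at a uniformly random vertex. At each step it moves to each neighbor with probability $1/\Delta$, and stays put with the remaining probability. Let $W$ be the set of edges it crosses.

The transition matrix is symmetric, so the position of the walk is uniform at all times. A given edge is thus crossed at a given step with probability $2/(\Delta n)\le1/n$. Lemma 2.2, with $\varepsilon=\ell/n$ and $f=L_1/n$, gives
$$\frac1n\,\mathbb E\big[L_1(H\cup W)-L_1(H)\big]\le\frac{\ell\,p^{-\ell/2}}{\sqrt n}\le\frac{\Delta^{2\ell}}{\sqrt n},\tag{2}$$
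where we used $\ell\le\Delta^\ell$ and $p^{-1/2}\le\Delta$.

Next fix any $H$ with $L_2(H)\ge cn$, and let $A_1$ and $A_2$ be its largest and second largest components. By Lemma 2.3, with probability at least $c/2$ the walk starts at a vertex of $A_1$ within distance $\ell$ of $A_2$. Given such a start, it follows a shortest path to $A_2$ with probability at least $\Delta^{-\ell}$. In that case $W$ joins $A_1$ to $A_2$, so $L_1(H\cup W)\ge L_1(H)+cn$. As adding edges never decreases $L_1$, we obtain
$$\frac1n\,\mathbb E\big[L_1(H\cup W)-L_1(H)\big]\ge\delta\cdot\frac c2\,\Delta^{-\ell}\cdot c.\tag{3}$$

Comparing (2) and (3) gives $\delta\le2c^{-2}\Delta^{6r}/\sqrt n$. Finally, $\Delta^{6r}\le\Delta^6c^{-6\log_{1+b}\Delta}$ by the choice of $r$, and (1) follows. □

2.1. *Remarks.*

- If $W$ is a single uniformly random edge $e$ and $f$ is the indicator of an up-set, Lemma 2.2 reads $(1-p)\,\mathbb P(e\text{ is pivotal})\le(p|E|)^{-1/2}$. This is essentially Lemma 2.3 of [2]. Opening a whole path at once is what removes the need to modify configurations afterwards. Since we never pass to pivotal probabilities, we never divide by $1-p$.
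- A polynomial bound on the probability is already implicit in [2], as observed in [4], and we have not optimized $a$. The exponent $\omega$ must depend on $b$: by [7, Theorem 2], for every $\alpha<1$ there are 3-regular expanders on which the second largest component typically has order at least a constant times $n^\alpha$.
- The bound (1) allows $b$ to decrease with $n$. If $c$ and $\Delta$ are fixed and $b\log n\to\infty$, then $c^{-a}=n^{o(1)}$, so uniqueness still holds uniformly in $p$. Moreover, only sets with between $cn/2$ and $n/2$ vertices are required to expand.

**3. Concluding remarks.** Lemma 2.2 makes no reference to degrees. The same argument therefore applies to any graph with a spectral gap, provided $p$ is not too small and components are weighted by degree.

PROPOSITION 3.1. *Let $G$ be connected with $m\ge1$ edges, and put $\pi(A)=\sum_{v\in A}\deg(v)/(2m)$. Let $\lambda$ be the second largest eigenvalue of the simple random walk on $G$ with holding probability $1/2$. Let $0<c,p\le1$, and let $\ell\ge1$ be an integer with $\lambda^\ell\le c/2$. Then*
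$$\mathbb P\big(G(p)\text{ has two components of }\pi\text{-measure at least }c\big)\le\frac{2\ell\,p^{-\ell/2}}{c^3\sqrt m}.$$

PROOF. Start this walk from its stationary distribution $\pi$, independently of $H$, and let $W$ be the set of edges crossed in $\ell$ steps. A given edge is crossed at a given step with probability $1/(2m)$, so Lemma 2.2 applies with $\varepsilon=\ell/m$.

The transition operator $P$ is self-adjoint on $L^2(\pi)$ and has nonnegative spectrum. Hence, if $\pi(A_1),\pi(A_2)\ge c$, the walk starts in $A_1$ and ends in $A_2$ with probability
$$\langle\mathbf 1_{A_1},P^\ell\mathbf 1_{A_2}\rangle_\pi\ge\pi(A_1)\pi(A_2)-\lambda^\ell\sqrt{\pi(A_1)\pi(A_2)}\ge c^2/2.$$
Let $f(F)$ be the largest $\pi$-measure of a component of $(V,F)$, and let $\delta$ be the probability in the statement. As in (3), $\mathbb Ef(H\cup W)-\mathbb Ef(H)\ge\delta c^3/2$. By Lemma 2.2, this difference is at most $\ell p^{-\ell/2}/\sqrt m$. □

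Both proofs pay a factor exponential in the length of the walk, so they need large sets to lie within a small multiple of $\log |E|$ of each other. For this reason the method does not reach Conjecture 1.1 of [2] on general transitive graphs, whose supercritical case is proved in [6].
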